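\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{\mathcal FL}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title[Sharp support theorems]{Sharp support theorems for convolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a compactly supported distribution on $\R^n$. We find all pairs $(T,p)$ for which $f\in L^p(\R^n)$ must have compact support as soon as $f*T$ does. For $p<\infty$ this happens exactly when each irreducible component of the zero set of $\widehat T$ meets $\R^n$ in dimension $n-1$ and $p\le 2+2/\kappa$, where $\kappa$ is the largest rank of the Gauss map of that zero set. Singularities and multiplicities are arbitrary. We also settle the range $p\ge2$ on all symmetric spaces of non compact type.
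\end{abstract}

\maketitle

\section{Introduction}

It is an old question whether a decaying solution of an equation with compactly supported right hand side has compact support. For differential operators with constant coefficients it was studied by Treves \cite{T}, Littman \cite{L2} and H\"ormander \cite{Ho1}. For averages over balls and spheres see Sitaram \cite{S}, Volchkov \cite{V} and Agranovsky and Kuchment \cite{AK}. Let us say that a compactly supported distribution $T\neq0$ has \emph{property $(S_p)$} if every $f\in L^p$ for which $f*T$ has compact support has compact support itself.

The most general result known to us is that of Narayanan and Samanta \cite[Theorem 2.1]{NS}. They prove $(S_p)$ on $\R^n$ for $1\le p\le 2n/(n-1)$ under two assumptions. The first is that each irreducible component of the zero set of $\widehat T$ meets $\R^n$ in dimension $n-1$. The second is that the gradient of $\widehat T$ does not vanish at the real regular zeros. They weaken the second assumption in a remark, and drop it when $p\le2$ or $T$ is radial. For polynomial symbols, this range of $p$ and the need for the first assumption go back to \cite{Ho1}.

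The exponent $2n/(n-1)$ comes from the theorem of Agranovsky and Narayanan \cite{AN} on $L^p$ functions with spectrum in a submanifold. Flat directions improve it. K.~Guo \cite{G} found the sharp exponent $2+2/k$ for smooth hypersurfaces whose second fundamental form has constant rank $k$. Recent work \cite{GIZZ,DI,D,CP} treats curves, manifolds of higher codimension and fractal sets. These results concern the homogeneous problem, and those that use curvature need a smooth manifold. For a singular real algebraic set, Deodhar \cite{D} gives a criterion in terms of the least of the exponents attached to the individual strata. He points out that a curved stratum of low dimension may be more restrictive than a flat one of high dimension.

In this paper we characterize $(S_p)$ for all $T$ and all $p$. The gradient assumption is not needed, the dimension assumption is necessary, and the range of $p$ is governed by the Gauss map of the complex zero set. The main point is that the singular strata never lower the exponent dictated by the complex hypersurface (Lemma \ref{geom}). The necessity of the dimension assumption also needs a new argument, since $\widehat T$ does not come with a factorization into irreducible Fourier transforms. In Section 3 we deduce the corresponding result for $p\ge2$ on symmetric spaces.

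We shall use the following existence theorem \cite[Theorem 4.4.4]{Ho2}.

\begin{thm}[H\"ormander]\label{hor}
Let $\phi$ be a continuous plurisubharmonic function on $\C^n$ and let $z_0\in\C^n$. There is an entire function $u$ with $u(z_0)=1$ and
$$\int_{\C^n}|u|^2e^{-2\phi}(1+|z|^2)^{-3n}<\infty .$$
\end{thm}

\section{The support theorem on $\R^n$}

We first fix notation. The product $z\cdot w=\sum z_jw_j$ is bilinear, and $\ch$ denotes the convex hull. Let $PW$ be the algebra of Fourier transforms of compactly supported distributions. These are the entire functions with a bound $C(1+|z|)^Ne^{A|\operatorname{Im}z|}$. A distribution $u$ on an open set belongs to $\FL^p_{loc}$ if $\psi u$ is the Fourier transform of an $L^p$ function for every test function $\psi$. This space increases with $p$, contains the smooth functions and is stable under multiplication by them. It contains $\hat f$ when $f\in L^p$.

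Let $Z$ be the zero set in $\C^n$ of $\widehat T\not\equiv0$, and let $V$ be an irreducible component of $Z$ (see \cite{C} for analytic sets). The Gauss map sends a regular point of $V$ to its tangent hyperplane, viewed as a point of $\mathbb P^{n-1}(\C)$. Let $\kappa(V)$ be the maximal rank of its differential. Where $V$ is a graph $z_n=\varphi(z')$, this is the generic rank of the Hessian of $\varphi$. Put
$$\kappa=\max_V\kappa(V)\in\{0,1,\dots,n-1\},$$
with $\kappa=0$ if $Z$ is empty. Our main result is the following.

\begin{thm}\label{main}
Let $T\ne0$ be a compactly supported distribution on $\R^n$ and let $1\le p<\infty$. Then $T$ has property $(S_p)$ if and only if both of the following hold:
\begin{itemize}
\item[\textbf{(a)}] every irreducible component $V$ of $Z$ meets $\R^n$, and $\dim_\R(V\cap\R^n)=n-1$;
\item[\textbf{(b)}] $\kappa(p-2)\le2$.
\end{itemize}
In that case $\ch\supp f+\ch\supp T=\ch\supp(f*T)$ whenever $f\in L^p$ and $f*T$ has compact support. Property $(S_\infty)$ holds only for multiples of a point mass.
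\end{thm}

Since $\kappa\le n-1$, condition \textbf{(b)} always includes the range $p\le 2n/(n-1)$. It is strictly wider unless $\kappa=n-1$. Along the way we prove a uniqueness theorem which does not require \textbf{(a)}.

\begin{thm}\label{uniq}
Let $1\le p<\infty$ and $\kappa(p-2)\le2$. If $u\in\FL^p_{loc}(\R^n)$ is supported in $Z\cap\R^n$, then $u=0$. In particular, $f*T=0$ has no non zero solution in $L^p(\R^n)$.
\end{thm}

The proofs rest on a series of lemmas. Let $M\subset\R^n$ be a real analytic submanifold of dimension $d$. Let $E=(E_\xi)_{\xi\in M}$ be an analytic family of subspaces of $\R^n$ of dimension $c\ge1$, with $E_\xi\perp T_\xi M$. Put
$$\mathcal K_\xi=\{w\in T_\xi M:\ \partial_wX\perp E_\xi\text{ for all vector fields $X$ tangent to }M\}.$$
We call $E$ \emph{admissible of type $(c,r)$} if the map $\xi\mapsto E_\xi$ into the Grassmannian $\Gr(c,\R^n)$ has constant rank $r$ and its differential vanishes on $\mathcal K_\xi$. For example, the normal bundle of a hypersurface whose second fundamental form has constant rank $r$ is admissible of type $(1,r)$.

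The first lemma adapts the method of anisotropic cutoffs and $L^1$--$L^2$ interpolation from \cite{GIZZ}. When $E$ is the full normal bundle, the resulting exponent $2+2c/r$ is that of \cite{G} and \cite{D}. We need it for subbundles.

\begin{lem}\label{cut}
Let $E$ be admissible of type $(c,r)$ and let $\xi_0\in M$. There is a neighbourhood $U$ of $\xi_0$ such that, for every $0\le\psi\in C_c^\infty(U)$ and all small $\eps>0$, there is $\Theta_\eps\in C_c^\infty(U)$ with the following properties.
\begin{itemize}
\item[\textbf{(i)}] $0\le\Theta_\eps\le\psi$, and $\Theta_\eps(\xi)=\psi(\xi)$ if $\dist(\xi,M)\le\eps$.
\item[\textbf{(ii)}] Let $2\le p<\infty$ and $r(p-2)\le2c$. If $u\in\FL^p_{loc}(U)$ and $a_\eps\to0$ in $\R^n$, then $\langle u,\Theta_\eps(\cdot-a_\eps)\rangle\to0$ as $\eps\to0$.
\item[\textbf{(iii)}] If $M$ is a hypersurface, then $\dist(\xi,M)\le C\eps$ on $\supp\Theta_\eps$.
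\end{itemize}
\end{lem}

\begin{proof}
By the constant rank theorem, $M$ has a parametrization $\gamma(s,y)$, $(s,y)\in\R^r\times\R^{d-r}$, with $\gamma(0,0)=\xi_0$, in which $E$ depends only on $s$ and is an immersion as a function of $s$. Let $N(s)$ be a $c\times n$ matrix whose rows span $E$. Since $N\,d\gamma=0$, the vector $h(s)=N(s)\gamma(s,y)$ does not depend on $y$. Put $q(s,\xi)=N(s)\xi-h(s)$. Differentiating the identity $q(s,\gamma(s,y))=0$ twice, we find that at $\xi=\gamma(s,y)$
\begin{equation}\label{q}
q=0,\qquad \partial_{s_i}q=0,\qquad
\partial_{s_i}\partial_{s_j}q=-(\partial_{s_i}N)\partial_{s_j}\gamma=N\partial_{s_i}\partial_{s_j}\gamma .
\end{equation}
Also $N\partial_{y_l}\partial_{s_j}\gamma=0$. So if $\sum_ja_j\partial_{s_i}\partial_{s_j}q=0$ at $(0,\xi_0)$ for all $i$, then $\sum a_j\partial_{s_j}\gamma\in\mathcal K_{\xi_0}$, and admissibility forces $a=0$. We can therefore select $r$ of the $cr$ entries of $\partial_sq$, forming a vector $\ell(s,\xi)=L(s)\xi-b(s)$, so that $\partial_s\ell=-L\,\partial_s\gamma$ is invertible at $(0,\xi_0)$. As $N\partial_s\gamma=0$, the $c+r$ rows of $N$ and $L$ are independent.

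Near $(0,\xi_0)$ the equation $\ell(s,\xi)=0$ has a unique smooth solution $s=\sigma(\xi)$. By \eqref{q} we have $\sigma(\gamma(s,y))=s$. Taylor's formula gives
$$\sigma(\xi)-s=B(s,\xi)\,\ell(s,\xi)$$
with a smooth invertible matrix $B$. Let $U$ be small enough for all this to hold uniformly.

Take $0\le\beta\in C_c^\infty(\R^r)$ with $\sum_{j\in\mathbb Z^r}\beta(\cdot-j)=1$. Take $\chi\in C_c^\infty(\R^c)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. With $\delta=\eps^{1/2}$ and a large constant $A$, put
$$\Theta_\eps=\sum_{j\in\mathbb Z^r}\theta_j,\qquad
\theta_j(\xi)=\psi(\xi)\,\beta\Big(\frac{\sigma(\xi)-j\delta}{\delta}\Big)\,\chi\Big(\frac{q(j\delta,\xi)}{A\eps}\Big).$$
If $r=0$ there is one term and no factor $\beta$. Suppose that $\xi$ is within $O(\eps)$ of $\gamma(s,y)$ and that the factor $\beta$ does not vanish. Then $s-j\delta=O(\delta)$, so $q(j\delta,\xi)=O(\eps)$ by \eqref{q}. This proves \textbf{(i)} for large $A$.

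If $M$ is a hypersurface, then $c=1$ and $\ell=\partial_sq$. Hence $q(\sigma(\xi),\xi)=q(j\delta,\xi)+O(\delta^2)=O(\eps)$ on $\supp\theta_j$. The function $q(\sigma(\xi),\xi)$ vanishes on $M$ and has gradient $N(\sigma(\xi))\ne0$. This proves \textbf{(iii)}.

For \textbf{(ii)}, use the affine coordinates $t=q(j\delta,\xi)/\eps$ and $v=\ell(j\delta,\xi)/\delta$, completed by $n-c-r$ fixed linear functions of $\xi$. In these coordinates
$$\theta_j=\psi(\xi)\,\beta\big(B(j\delta,\xi)v\big)\,\chi(t/A)$$
has bounded support and bounded derivatives of each order, uniformly in $j$ and $\eps$. The $L^1$ norm of the Fourier transform is an affine invariant, so $\|\hat\theta_j\|_1\le C$. Also $\supp\theta_j$ has measure $O(\eps^c\delta^r)$. There are $O(\delta^{-r})$ non zero terms, and $0\le\Theta_\eps\le\psi$. Therefore
$$\|\widehat\Theta_\eps\|_1\le C\eps^{-r/2},\qquad \|\widehat\Theta_\eps\|_2\le C\eps^{c/2},$$
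and H\"older's inequality gives
$$\|\widehat\Theta_\eps\|_{p'}\le\|\widehat\Theta_\eps\|_1^{1-2/p}\|\widehat\Theta_\eps\|_2^{2/p}\le C\eps^{(2c-r(p-2))/2p}\le C .$$
Translation does not change these norms. Near $\supp\psi$ we have $u=\hat f$ with $f\in L^p$. The pairing in \textbf{(ii)} is bounded by $C\|f\|_p$, and it tends to zero if $f\in L^2$. Since $L^2\cap L^p$ is dense in $L^p$, \textbf{(ii)} follows.
\end{proof}

The next lemma finds a suitable subbundle on every piece of $Z\cap\R^n$, however singular $Z$ may be there. We use two standard tools.

First, we use \emph{subanalytic} to mean globally subanalytic; see \cite{DM}. This class of sets is stable under first order definitions and admits choice functions. The frontier $\overline M\setminus M$ of a non empty subanalytic set $M$ has smaller dimension than $M$. The domain of a subanalytic map is a finite union of subanalytic analytic manifolds, on each of which the map is analytic of constant rank.

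Second, we use Hironaka's theorem (see \cite{BM}). Let $\Phi$ be a meromorphic map from a reduced analytic space to a projective manifold. Resolving the closure of its graph gives a complex manifold $Y$ and a proper holomorphic map $\pi$ from $Y$ onto that space. The map $\pi$ is an isomorphism between dense open subsets, and $\Phi\circ\pi$ extends holomorphically to $Y$.

\begin{lem}\label{geom}
Let $\Sigma$ be a non empty subset of $Z\cap\R^n$. There are an open set $U$ meeting $\Sigma$, a real analytic submanifold $M\supset\Sigma\cap U$, and an admissible family on $M$ of type $(c,r)$ with $r\le\kappa c$.
\end{lem}

\begin{proof}
Consider the bounded subanalytic sets $M\subset Z\cap\R^n$ such that $\emptyset\ne\Sigma\cap U\subset M$ for some open $U$. Choose one of least dimension $d$. The closure of a subanalytic set of dimension less than $d$ cannot contain $\Sigma\cap U$. So we can avoid any such set, replacing $U$ by a small ball centred on $\Sigma$ and $M$ by its intersection with that ball. We call this \emph{shrinking}. After shrinking, $M$ is an analytic manifold, and any given subanalytic map on $M$ is analytic and of constant rank. If $d=0$ we take $E=\R^n$. Assume $d\ge1$.

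We shall twice use the following lifting principle. Let $\Psi$ be a holomorphic map from a complex manifold $Y$ to $\C^n$ or to a Grassmannian. Let $e$ be a subanalytic map from $M$ into the image under $\Psi$ of a compact set. Then, after shrinking, $e=\Psi\circ\tau$, where $\tau$ is an analytic map from $M$ into a small closed coordinate polydisc of $Y$. To see this, cover the compact set by finitely many such polydiscs and take a subanalytic choice function.

\smallskip
\emph{Step 1: limits of normals.} Apply Hironaka's theorem to the Gauss map of $Z$. We get $\pi:Y\to Z$ and a holomorphic map $\Gamma:Y\to\mathbb P^{n-1}(\C)$. On a dense set, and hence everywhere, $\Gamma\cdot d\pi=0$ and $\operatorname{rank}d\Gamma\le\kappa$. Lift the inclusion of $M$ in $Z$ to $\tau:M\to S$, where $S$ is a small closed polydisc. On a slightly larger polydisc $\Omega$ we have $\Gamma=[\nu]$, where $\nu:\Omega\to\C^n$ is holomorphic and has one coordinate equal to $1$. Thus $\operatorname{rank}d\nu\le\kappa$, and $\nu(\tau(\xi))\cdot w=0$ for all $w\in T_\xi M$.

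Enlarge $\Omega$ and $S$ by disjoint conjugate copies carrying the map $\overline{\nu(\bar s)}$. Then $\Lambda=\nu(S)$ is a compact subanalytic subset of $\C^n\setminus\{0\}$, stable under conjugation.

\smallskip
\emph{Step 2: the family $E$.} For $\xi\in M$ and $\lambda\in\C^n$ put
$$\|\lambda\|_\xi=\max\{|\lambda\cdot w|:w\in T_\xi M,\ |w|\le1\}.$$
In analogy with the description of integral dependence by inequalities, define
$$A_\xi=\{y\in\C^n:\text{ for some $C$, }\ |\lambda\cdot y|\le C\|\lambda\|_\xi\text{ for all }\lambda\in\Lambda\}.$$
This is a complex subspace, stable under conjugation and containing $T_\xi M$. It is proper, because $\|\lambda\|_\xi=0$ for $\lambda=\nu(\tau(\xi))\ne0$. Let $E_\xi$ be the orthogonal complement of $A_\xi\cap\R^n$ in $\R^n$. Then $E_\xi\ne0$, $E_\xi\perp T_\xi M$, and $\C^n$ is the orthogonal sum of $A_\xi$ and the complexification $E_\xi^\C$.

Since $A_\xi$ is finite dimensional, there is a least finite $C(\xi)$ with
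\begin{equation}\label{dom}
|\lambda\cdot y|\le C(\xi)\,|y|\,\|\lambda\|_\xi\qquad(\lambda\in\Lambda,\ y\in A_\xi).
\end{equation}
All these objects are subanalytic in $\xi$. After shrinking, $C(\xi)$ is bounded, $E$ is an analytic family of constant dimension $c\geq1$ and constant rank $r$, and $\mathcal K$ is an analytic subbundle of $TM$.

\smallskip
\emph{Step 3: $E$ is admissible.} Let $w$ be a local analytic section of $\mathcal K$, and let $X_1,\dots,X_d$ be a local orthonormal frame of $TM$. For $\lambda\in\Lambda$ put $D_\lambda(\xi)=\sum_i|\lambda\cdot X_i(\xi)|^2$, which is comparable to $\|\lambda\|_\xi^2$. By the definition of $\mathcal K$ we have $\partial_wX_i\in A_\xi$. So \eqref{dom} gives
$$|\partial_wD_\lambda|\le CD_\lambda,$$
locally in $\xi$, with $C$ independent of $\lambda$. By Gronwall's inequality, the seminorms $\|\cdot\|_\xi$ at two points of an integral curve of $w$ are comparable on $\Lambda$. Hence $A_\xi$ and $E_\xi$ are constant along such a curve. Thus the differential of $E$ vanishes on $\mathcal K$.

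\smallskip
\emph{Step 4: $E_\xi^\C$ is a limit of subspaces spanned by $c$ elements of $\Lambda$.} Fix $\xi$, and let $P$ be the orthogonal projection onto $E_\xi^\C$. For $t>0$ consider the compact set
$$\Lambda_t=\{\lambda/(t+\|\lambda\|_\xi):\lambda\in\Lambda\}.$$
By \eqref{dom}, $|v-Pv|\le C(\xi)$ for $v\in\Lambda_t$. A unit vector $y\in E_\xi^\C$ is not in $A_\xi$, so $\max_{v\in\Lambda_t}|v\cdot y|$ increases to infinity as $t\downarrow0$. By compactness of the unit sphere, this maximum is at least some $R_t\to\infty$ independent of $y$. In particular $P\Lambda_t$ spans $E_\xi^\C$ for small $t$.

Choose $v_1,\dots,v_c\in\Lambda_t$ to maximize $|\det(Pv_1,\dots,Pv_c)|$, computed in $E_\xi^\C$. By Cramer's rule, for each $v\in\Lambda_t$ the vector $Pv$ is a combination of the $Pv_i$ with coefficients of modulus at most $1$. Therefore
$$\sum_i|Pv_i\cdot y|\ge R_t|y|\qquad(y\in E_\xi^\C).$$
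So the inverse of the matrix $(Pv_1,\dots,Pv_c)$ has norm $O(1/R_t)$. The span of the $v_i$ is the graph of the linear map $Pv_i\mapsto v_i-Pv_i$ from $E_\xi^\C$ to $A_\xi$, and this map has norm $O(1/R_t)$. The claim follows.

\smallskip
\emph{Step 5: $r\le\kappa c$.} Consider the meromorphic map
$$(s_1,\dots,s_c)\mapsto\operatorname{span}(\nu(s_1),\dots,\nu(s_c))\in\Gr(c,\C^n)$$
on those components of $\Omega^c$ where the $\nu(s_i)$ are generically independent. Its rank is at most $\kappa c$. Hironaka's theorem replaces it by a holomorphic map $\Psi$, of rank at most $\kappa c$ everywhere, on a manifold that is proper over $\Omega^c$. By Step 4, every $E_\xi^\C$ lies in the image of the compact set lying over $S^c$. After shrinking, $\xi\mapsto E_\xi^\C$ lifts through $\Psi$. So the range of its differential is contained in a complex subspace of dimension at most $\kappa c$. This range is also tangent to $\Gr(c,\R^n)$, and tangent vectors to $\Gr(c,\R^n)$ which are independent over $\R$ are independent over $\C$. Hence $r\le\kappa c$.
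\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $p\ge2$. If $u\ne0$, apply Lemma \ref{geom} to $\Sigma=\supp u$, and then Lemma \ref{cut} at a point $\xi_0\in\Sigma\cap U$. Note that $r(p-2)\le c\kappa(p-2)\le2c$. For $\psi\ge0$ supported close to $\xi_0$, the function $\psi-\Theta_\eps$ vanishes in a neighbourhood of $\supp u$. Hence $\langle u,\psi\rangle=\langle u,\Theta_\eps\rangle\to0$. Thus $u=0$ near $\xi_0$, a contradiction.
\end{proof}

We turn to the inhomogeneous equation. Suppose that $\dim_\R(V\cap\R^n)=n-1$. After a permutation of the coordinates, $V$ contains a real analytic graph $M=\{\xi_n=\varphi(\xi')\}$. It therefore contains the complex graph $\{\rho=0\}$, where $\rho(z)=z_n-\varphi(z')$. A non zero holomorphic function of $z'$ cannot vanish on an open subset of $\R^{n-1}$. So at the points of a dense open subset of $M$ the following holds:
\begin{equation}\label{generic}
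\widehat T=\rho^{\mu}T_1\text{ with }T_1\ne0,\qquad \operatorname{rank}\operatorname{Hess}\varphi=\kappa(V).
\end{equation}
Here $\mu$ is the order of $\widehat T$ along $V$ and $T_1$ is holomorphic.

\begin{lem}\label{div}
Assume \textbf{(a)} and \textbf{(b)}. If $f\in L^p(\R^n)$, $p<\infty$, and $g=f*T$ has compact support, then $\hat g/\widehat T$ is entire.
\end{lem}

\begin{proof}
We may assume that $g\ne0$, and that $\hat f\in\FL^p_{loc}$ with $p\ge2$. Fix a component $V$, and let $j$ be the order of $\hat g$ along $V$. Choose $\xi_0\in M$ near which \eqref{generic} holds and $\hat g=\rho^jg_1$ with $g_1\ne0$. Suppose that $j<\mu$. Near $\xi_0$, the distribution
$$u=\rho^{\mu-j-1}T_1g_1^{-1}\hat f$$
belongs to $\FL^p_{loc}$ and equals $1/\rho$ off $M$.

Apply Lemma \ref{cut} to the normal bundle of $M$, which has type $(1,\kappa(V))$, taking $\psi(\xi_0)>0$. By \textbf{(iii)}, $|\rho|\le C_0\eps$ on $\supp\Theta_\eps$. Put $a_\eps=2C_0\eps e_n$. Then $\Theta_\eps(\cdot-a_\eps)$ is supported off $M$, and
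$$\langle u,\Theta_\eps(\cdot-a_\eps)\rangle=\int\frac{\Theta_\eps}{\rho+2C_0\eps}\,d\xi\ge\frac1{3C_0\eps}\int_{\dist(\xi,M)\le\eps}\psi\,d\xi .$$
The right side is bounded below by a positive constant, which contradicts \textbf{(ii)}. So $j\ge\mu$ for every $V$. Hence $\hat g/\widehat T$ is holomorphic outside the singular set of $Z$. That set has codimension at least two, so the quotient is entire.
\end{proof}

The last lemma supplies the counterexamples when \textbf{(a)} fails.

\begin{lem}\label{pole}
Let $0\ne F\in PW$. Let $V$ be an irreducible component of its zero set such that $V\cap\R^n$ is empty or has dimension at most $n-2$. For every integer $k\ge0$ there is $Q\in PW$ such that $m=Q/F$ has a pole along $V$, while $m$ defines a $C^k$ function on $\R^n$ whose derivatives of order at most $k$ grow at most polynomially.
\end{lem}

\begin{proof}
\emph{Step 1: a quotient with poles only on $V$.} Since the second Cousin problem is solvable on $\C^n$, there is an entire function $P$ with divisor $V$. Put $H=F/P$. Let $\omega$ be a smooth radial probability density supported in the unit ball of $\C^n$. Apply Theorem \ref{hor} to $\phi=\omega*\log|P|$ and a point $z_0\in V$. By subharmonicity,
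$$\log|H|\le\omega*\log|H|=\omega*\log|F|-\phi .$$
Therefore
$$|uH|(z)\le|u(z)|e^{-\phi(z)}\sup_{|\zeta-z|\le1}|F(\zeta)| .$$
The integral bound on $u$ and the mean value inequality now show that $Q_0=uH\in PW$. The function $m_0=Q_0/F=u/P$ is holomorphic off $V$. It has a pole along $V$ because $u(z_0)=1$.

\smallskip
\emph{Step 2: the distance to $V$.} Put $F^*(z)=\overline{F(\bar z)}$ and $S=FF^*$. Let $\mu\ge1$ be the order of $S$ along $V$. Number the coordinates so that $e_n$ is transversal to $V$ at a generic point, and put
$$D=\partial_n^{\mu-1}S,\qquad B=\partial_n^{\mu}S .$$
These belong to $PW$ and are real on $\R^n$. The function $D$ vanishes on $V$, and $B$ does not vanish identically on $V$.

Fix $\xi\in\R^n$ with $B(\xi)\ne0$. Let $L=C(1+|\xi|)^N\ge1$ bound $S$, $B$ and $m_0S=Q_0F^*$ on the complex ball $|z-\xi|\le2$. Put $b=|B(\xi)|/L\le1$. All constants below are independent of $\xi$. We claim that, for a small constant $\eta>0$, the ball $|z-\xi|\le\eta b^2$ does not meet $V$.

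If it does, then $|D(\xi)|\le CL\eta b^2$. For $|z'-\xi'|<2\eta b^2$ and $|z_n-\xi_n|=\eta_1b$, Taylor's formula gives
$$|D(z)-B(\xi)(z_n-\xi_n)|\le CL(\eta+\eta_1^2)b^2 .$$
If $\eta_1$ is small and $\eta$ is much smaller, the right side is less than $\eta_1Lb^2=|B(\xi)(z_n-\xi_n)|$. By Rouch\'e's theorem, the zeros of $D$ in the region $|z'-\xi'|<2\eta b^2$, $|z_n-\xi_n|<\eta_1b$ form a holomorphic graph $z_n=\varphi(z')$. By uniqueness of the zero, $\varphi$ is real for real $z'$. The part of $V$ in this region is a non empty analytic subset of the graph, of the same dimension. So it is the whole graph, and $\dim_\R(V\cap\R^n)=n-1$. This contradiction proves the claim.

\smallskip
\emph{Step 3: the size of $m_0$.} Let $|z-\xi|\le\eta b^2/2$. If $\eta$ is small, $|B(z)|$ is comparable to $Lb$. The Taylor polynomial of degree $\mu$ of $t\mapsto S(z+te_n)$ has leading coefficient $B(z)/\mu!$. Put $r_0=\eta_2b^2$ with $\eta_2\le\eta/2$. Some circle $|t|=r$, with $r_0/2\le r\le r_0$, stays at distance at least $r_0/(8\mu)$ from all the roots of this polynomial. On that circle the polynomial has modulus at least $C^{-1}Lb\,r_0^\mu$, while the Taylor remainder is $O(Lr_0^{\mu+1})$. If $\eta_2$ is a small enough constant, we get $|S(z+te_n)|\ge C^{-1}Lb^{2\mu+1}$ on the circle. By Step 2, $m_0(z+te_n)$ is holomorphic for $|t|\le r$. The maximum principle and the bound $|m_0S|\le L$ give
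$$|m_0(z)|\le Cb^{-2\mu-1}.$$

\smallskip
\emph{Step 4.} Put $J=2\mu+2k+3$, $Q=Q_0B^J$ and $m=m_0B^J$. Then $Q\in PW$, and $m$ still has a pole along $V$. Cauchy's estimates on the ball of radius $\eta b^2/2$ give
$$|\partial^\alpha m(\xi)|\le CL^Jb^{J-2\mu-1-2|\alpha|}\le CL^Jb^2\qquad(|\alpha|\le k).$$
These derivatives thus grow at most polynomially, and are locally $O(|B(\xi)|^2)$. Extended by zero to the real zeros of $B$, the function $m$ is of class $C^k$ on $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \textbf{(a)} and \textbf{(b)}. Let $f\in L^p$ and let $g=f*T$ have compact support. By Lemma \ref{div}, $\hat g/\widehat T$ is entire. The distribution $\hat f-\hat g/\widehat T$ lies in $\FL^p_{loc}$ and is supported in $Z\cap\R^n$. It vanishes by Theorem \ref{uniq}.

We finish as in \cite{NS}. An entire quotient of two functions of exponential type has exponential type \cite{M}, so $\hat f$ has exponential type. Take a Schwartz function $\psi\neq0$ with $\hat\psi\in C_c^\infty$. Then $\widehat{\psi f}=(2\pi)^{-n}\hat\psi*\hat f$ is entire of exponential type. It is bounded on $\R^n$, because $\psi f\in L^1$. By the Paley--Wiener theorem, $\psi f$ has compact support. So has $f$, since the real analytic function $\psi$ is non zero almost everywhere. The formula for the convex hulls is now the Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{Ho3}.

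Suppose that \textbf{(a)} fails for a component $V$. Apply Lemma \ref{pole} to $F=\widehat T$ with $k\geq n+1$. Choose $\phi\in C_c^\infty$ such that $\hat\phi$ does not vanish identically on $V$, and define $f$ by $\hat f=m\hat\phi$. Then $f$ is smooth and $|f(x)|\le C(1+|x|)^{-k}$, so $f\in L^p$ for all $1\le p\le\infty$. The Fourier transform of $f*T$ is $Q\hat\phi$, so $f*T\in C_c^\infty$. But $m\hat\phi$ has a pole along $V$, so $f$ does not have compact support.

Suppose that \textbf{(a)} holds and $\kappa(p-2)>2$. Take $V$ with $\kappa(V)=\kappa$ and a point where \eqref{generic} holds. For a non zero smooth function $a$ with small support there, put
$$f(x)=\int e^{i(x'\cdot\xi'+x_n\varphi(\xi'))}a(\xi')\,d\xi' .$$
Since $\hat f$ is a measure on $Z\cap\R^n$, we have $f*T=0$. The function $f$ is real analytic and non zero, so its support is not compact. Stationary phase gives $|f(x)|\le C(1+|x|)^{-\kappa/2}$ (see \cite{L1}). By Plancherel's theorem, $\int|f(x',x_n)|^2dx'$ is independent of $x_n$. Hence
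$$\int_{\R^n}|f|^p\,dx\le C\int_\R(1+|x_n|)^{-\kappa(p-2)/2}\,dx_n<\infty ,$$
and $(S_p)$ fails.

Finally let $p=\infty$. If $\widehat T$ has a real zero $\xi$, then $e^{ix\cdot\xi}$ is a counterexample. If it has zeros but no real ones, then \textbf{(a)} fails and we have a counterexample above. If it has no zeros, it is the exponential of an affine function. Then $T$ is a multiple of a point mass, and $(S_\infty)$ is trivial.
\end{proof}

\begin{rem}
Theorem \ref{main} gives the following exact ranges.

\textbf{(1)} Let $n\ge2$ and let $T$ be radial, so that $\widehat T(z)=G_T(\sqrt{z\cdot z})$. Suppose that $G_T$ has a zero. Then $(S_p)$ holds if and only if all zeros of $G_T$ lie in $\R\setminus\{0\}$ and $p\le2n/(n-1)$. This is the converse of \cite[Theorem 2.7]{NS}.

\textbf{(2)} For the indicator function of a cube, and for any convolution of copies of it, $Z$ is a union of hyperplanes with real equations. Here $\kappa=0$, and $(S_p)$ holds for all $p<\infty$.

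\textbf{(3)} Let $T$ be the operator $\det(\partial/\partial x_{ij})$ on real $l\times l$ matrices, $l\ge2$. The normals to $Z$ are the matrices of rank one, so $\kappa=2l-2$. The exact range is $p\le2+1/(l-1)$, whereas \cite{NS} gives $p\le 2+2/(l^2-1)$.
\end{rem}

\section{The support theorem on non compact symmetric spaces}

Let $G$ be a connected non compact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $X=G/K$. Let $\mathfrak a$ be a Cartan subspace, $W$ the Weyl group and $\mathcal B$ the boundary of $X$. We write $B_R$ for the closed ball of radius $R$ about the origin. Let $T\neq0$ be a compactly supported $K$-biinvariant distribution, with spherical transform $\widetilde T$.

In \cite[Theorem 3.9]{NS} and the discussion after it, $(S_2)$ is proved under the analogue of \textbf{(a)}. That proof covers groups of real rank one, groups with one conjugacy class of Cartan subgroups, and groups with large root multiplicities. For the Helmholtz equation in rank one see also \cite{Ga}. We remove the restriction on $G$ and prove the converse. The range $p<2$ is not considered here.

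We use the following facts from \cite[Chapter III]{He}. Let $\tilde f(\lambda,b)$ be the Helgason Fourier transform and $\mathcal P_\lambda$ the Poisson transform.
\begin{itemize}
\item[\textbf{(1)}] A function $\psi$ on $\mathfrak a_\C^*\times\mathcal B$ is the transform of a smooth function supported in $B_R$ if and only if it is smooth, entire in $\lambda$, bounded by $C_N(1+|\lambda|)^{-N}e^{R|\operatorname{Im}\lambda|}$ for all $N$, and $\mathcal P_\lambda\psi(\lambda,\cdot)$ is $W$-invariant in $\lambda$. The function $\widetilde T$ is a $W$-invariant element of $PW$.
\item[\textbf{(2)}] $\mathcal P_\lambda$ is injective for $\lambda\in\mathfrak a^*$.
\item[\textbf{(3)}] The Plancherel density $|c(\lambda)|^{-2}$ has polynomial growth. By the product formula for $c$, it is at least $C^{-1}|\varpi(\lambda)|^2(1+|\lambda|)^{-N}$ for some $C$ and $N$. Here $\varpi(\lambda)=\prod\langle\alpha,\lambda\rangle$, the product being over the positive indivisible roots.
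\end{itemize}

\begin{thm}
The distribution $T$ has property $(S_2)$ on $X$ if and only if every irreducible component of the zero set of $\widetilde T$ meets $\mathfrak a^*$ in a non empty set of dimension $\dim\mathfrak a-1$. For $2<p\le\infty$, it has property $(S_p)$ if and only if it is a multiple of the point mass at the origin.
\end{thm}

\begin{proof}
Assume the condition on the zero set. Let $f\in L^2(X)$ with $\supp(f*T)\subset B_R$. Put $f_1=\chi_\delta*f*\phi$, where $\chi_\delta$ is an irreducible character of $K$ and $\phi$ is smooth, $K$-biinvariant and supported in $B_1$. It is enough to show that $f_1$ is supported in a ball independent of $\delta$ and $\phi$. The function $g_1=f_1*T$ is smooth and supported in $B_{R+1}$, and $\tilde g_1=\widetilde T\tilde f_1$.

As in \cite{NS}, we pass to a Euclidean equation. The function $v(\lambda)=\varpi(\lambda)\tilde f_1(\lambda,\cdot)$ takes values in a finite dimensional space of smooth functions on $\mathcal B$. By \textbf{(3)} and the rapid decay of $\tilde\phi$, its coordinates are square integrable on $\mathfrak a^*$ against every polynomial weight. So they are the Euclidean Fourier transforms of smooth functions $F_i\in L^2(\mathfrak a)$. Let $S$ be the compactly supported distribution on $\mathfrak a$ with $\widehat S=\widetilde T$. Since $\widetilde Tv=\varpi\tilde g_1$, each $F_i*S$ is supported in the ball of radius $R+1$. By Theorem \ref{main}, $F_i$ is supported in a ball whose radius $R'$ depends only on $R$ and $T$. So $v$ is entire and satisfies the estimates in \textbf{(1)} with $R'$.

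The polynomial $\varpi$ is skew under $W$, while $\widetilde T$ and $\mathcal P_\lambda\tilde g_1(\lambda,\cdot)$ are invariant. Hence $\mathcal P_\lambda v(\lambda)$ is skew, and it vanishes on the root hyperplanes. By \textbf{(2)}, $v$ vanishes on the real root hyperplanes, and therefore on the complex ones. So $\tilde f_1=v/\varpi$ is entire. Division by a polynomial preserves the estimates in \textbf{(1)}, and the symmetry condition is inherited from $\tilde g_1$. Thus $\supp f_1\subset B_{R'}$.

Conversely, let $V$ be a component violating the condition. Take $Q$ and $m=Q/\widetilde T$ from Lemma \ref{pole} with $k=0$. The set $V$ is not a hyperplane with a real equation, so it is not fixed pointwise by any $w\ne1$ in $W$. Choose $z_0\in V$, with trivial stabilizer in $W$, at which $Q$ vanishes to lower order than $\widetilde T$. Choose a polynomial $P$ with $P(z_0)=1$ which vanishes to high order at the other points of $Wz_0$. Then
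$$m_1(\lambda)=\sum_{w\in W}(Pm)(w\lambda)$$
is $W$-invariant and is not holomorphic at $z_0$. It is continuous and of polynomial growth on $\mathfrak a^*$, and $m_1\widetilde T\in PW$.

Take $\phi$ as above with $\tilde\phi(z_0)\ne0$, and let $f$ be the inverse spherical transform of $m_1\tilde\phi$. Then $f\in L^2\cap L^\infty$, and $f*T$ has compact support by \textbf{(1)}. The support of $f$ is not compact, since $m_1\tilde\phi$ is not entire. So $(S_p)$ fails for all $p\ge2$.

Finally let $p>2$. If $\widetilde T(\lambda)=0$ for some $\lambda\in\mathfrak a^*$, then the spherical function $\varphi_\lambda$ belongs to $L^p(X)$ and $\varphi_\lambda*T=0$, so $(S_p)$ fails. Together with the previous paragraph, this shows that $(S_p)$ forces $\widetilde T$ to have no zeros. Then $\widetilde T$ is the exponential of a $W$-invariant affine function, and so is constant. Thus $T$ is a multiple of the point mass at the origin, for which $(S_p)$ is trivial.
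\end{proof}

\end{document}
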